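# Exact Heat-Carrying Efficiency of Quasilocalized Vibrational Modes in Macroscopic Glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of small glasses indicate that soft quasilocalized vibrational modes conduct heat about as well as delocalized ones. Those samples contain no sound waves at the frequencies of the modes, which leaves the macroscopic solid undecided. We treat it analytically for damped harmonic networks. In an infinite rigid network with short-ranged elastic disorder, we prove that a low-frequency quasilocalized mode keeps a finite participation number while its heat diffusivity tends to the fraction $\Gamma/(\Gamma+\gamma)$ of that of sound. Here $\Gamma$ is its radiative width and $\gamma\propto\omega^2$ is the damping, so the diffusivity diverges as $\omega^{-2}$. A sum rule extends this law, on average, to stress-free networks of any structure, and gives a lower bound for prestressed glasses. Counted as independent carriers, the modes take a share of the bulk conductivity proportional to $T^2$.

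---

Heat in an insulating glass is carried by atomic vibrations. Their contributions are described by the Allen-Feldman theory [1] and by its extensions to finite linewidths, the quasi-harmonic Green-Kubo (QHGK) and Wigner formulas [2-4]. At low frequency, the spectrum contains both sound waves and quasilocalized vibrational modes (QVMs), whose density of states grows as $\omega^4$ [5,6]. QVMs resemble the response of the glass to a local force dipole [7], and in large samples they become resonances of the phonon continuum [8]. Their small participation ratio suggests that they conduct poorly. Xiang, Patinet, Volz and Zhou [9] found otherwise in QHGK calculations on 512 to 2197 atoms. The modal conductivity of QVMs was close to that of delocalized modes of higher frequency, and their share of the total reached about 30% at low temperature. However, those samples have no sound waves in the QVM range, and low-frequency heat transport is very sensitive to size [10]. Later work has extrapolated the acoustic contribution to the bulk [10], and has found numerically that soft regions of amorphous silicon carry little heat [11]. To our knowledge, the heat diffusivity of a QVM in a macroscopic glass has not been determined. Here we derive it in closed form, compare it with that of delocalized modes at the *same* frequency, and obtain the condition under which the two are equal. The proofs are given in the Supplemental Material (SM).

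We consider a stable network of unit masses with finite-range pair interactions. Diagonalizing the Hessian of each pair gives the dynamical matrix

$$D=\sum_a s_a\,b_ab_a^{\mathsf T}=BsB^{\mathsf T}\ge0,\qquad b_a\cdot u=n_a\cdot(u_i-u_j).$$

Each "bond" $a$ is a force dipole on two atoms $i,j$, with midpoint $x_a$, stiffness $|n_a|^2$ and sign $s_a=\pm1$. We call the network stress-free if all signs are positive, and prestressed otherwise. Anharmonicity is represented by a quantum Langevin bath of friction $\gamma$ on every atom. The friction may depend on frequency, its reactive part being absorbed in the mass. Let $G=(D-z)^{-1}$ with $z=\omega^2+i\gamma\omega$, and let $X$ be the position operator. A uniform gradient of the bath temperatures gives the direction-averaged conductivity (SM, Sec. S1)

$$\kappa=\int_0^\infty C(\omega)\,g(\omega)\,d_0(\omega)\,d\omega,\qquad g=\frac{2\gamma\omega^2}{\pi V}\|G\|_F^2,\qquad d_0=\frac{\gamma\ell_0^2}{6},\qquad \ell_0=\frac{\|[X,G]\|_F}{\|G\|_F}.\tag{1}$$

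Here $C$ is the heat capacity of one mode, $V$ is the volume and $\|\cdot\|_F$ is the Frobenius norm, summed over the components of $X$. The function $g$ is the broadened density of states, and $d_0$ is the mean diffusivity at frequency $\omega$. Equation (1) contains all intermode coherences and reduces to QHGK for narrow, nearby lines. Like QHGK, it omits vertex corrections.

We create a QVM by softening a bond, $D\to D-bb^{\mathsf T}/\mu$. The Green function becomes

$$G'=G+\frac{\psi\psi^{\mathsf T}}{\mu-\Sigma},\qquad \psi=Gb,\qquad \Sigma=b\cdot Gb,\qquad \operatorname{Im}\Sigma=\gamma\omega\|\psi\|^2.\tag{2}$$

The soft spot is resonant at $\omega$ when $|\mu-\operatorname{Re}\Sigma|\le\operatorname{Im}\Sigma$, and its mode shape is $\psi$. Unlike a selection of eigenvectors by participation ratio, this definition survives hybridization with phonons. If several bonds in a region are modified, the response to a dipole in that region still has the form $Gb$, with $b$ a combination of the local $b_a$. With $r_j$ the distance of atom $j$ from the core, the diffusivity and participation number of the mode are

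$$d=\frac{\gamma\ell^2}{6},\qquad \ell^2=\frac{\sum_jr_j^2|\psi_j|^2}{\sum_j|\psi_j|^2},\qquad N_p(\psi)=\frac{\big(\sum_j|\psi_j|^2\big)^2}{\sum_j|\psi_j|^4}.\tag{3}$$

Up to a microscopic correction to $\ell$, $d$ is the conductivity per unit heat capacity that Eq. (1) assigns to the softened coordinate at resonance (Sec. S1).

We first evaluate $d$ for an individual QVM. The host is an infinite cubic lattice of unit spacing, with random bonds of bounded length and stiffness. Their distribution is stationary, ergodic and inversion symmetric, and prestress is allowed. We make two assumptions.

**(A1)** The host is rigid: $D\ge c\Delta$ for some $c>0$, where $\Delta\ge0$ is the lattice Laplacian.

**(A2)** The nonaffine displacement under a uniform strain has finite variance, and the forces left by a uniform strain gradient relax with finite energy density.

Section S2 states (A2) in formulas. Section S4 proves it for independent stiffnesses of fixed, sufficiently small contrast. The rest of the argument does not require weak disorder.

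Let $c_\sigma$, $v_\sigma$ and $p_\sigma$ be the phase speed, group speed and polarization of sound branch $\sigma$ in direction $\hat q$. Let $\varphi=D^{-1}b$ be the static profile of the mode. Its elastic dipole tensor $P$ is defined by $b\cdot u=q\cdot Pp$, where $u$ is the displacement $(q\cdot x)p$ after nonaffine relaxation of the host. With $\langle\cdot\rangle$ the average over $\hat q$, we set

$$\Gamma_\sigma=\frac{\omega^2\,|\hat q\cdot Pp_\sigma|^2}{4\pi c_\sigma^5\,\|\varphi\|^2},\qquad \Gamma=\sum_\sigma\langle\Gamma_\sigma\rangle,\qquad \Gamma\bar v^2=\sum_\sigma\langle\Gamma_\sigma v_\sigma^2\rangle.\tag{4}$$

We take $\gamma=\theta\omega^2$, the usual low-frequency form of anharmonic damping [10], with any fixed $\theta>0$. Our first result is that, as $\omega\to0$,

$$\boxed{\,d=\frac1{3\gamma}\left[\frac{\Gamma}{\Gamma+\gamma}\,\bar v^2+o(1)\right],\qquad N_p(\psi)=\Big(1+\frac\Gamma\gamma\Big)^2N_p(\varphi)+o(1).\,}\tag{5}$$

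The errors vanish in probability over the disorder, uniformly over all nonzero combinations $b$ of the bonds in a fixed region.

A sound wave of group speed $\bar v$ has diffusivity $\bar v^2/3\gamma$. The efficiency of the QVM relative to sound is therefore $\eta=\Gamma/(\Gamma+\gamma)$, which does not depend on $\omega$ for a given $b$. Every QVM with $\Gamma>0$ thus has a diffusivity diverging as $\omega^{-2}$, although its participation ratio is zero in the infinite solid. For example, at $\Gamma=\gamma$, a mode whose static profile involves 20 atoms has a participation number of 80 and half the diffusivity of a plane wave.

The proof also identifies the mechanism. The mode splits into the static profile $\varphi$ and an outgoing sound wave, with weights $1-\eta$ and $\eta$. The wave is a coherent superposition of the host modes within about $\gamma$ of the resonance. Its amplitude vanishes on every atom as $\omega\to0$, so it drops out of $\sum_j|\psi_j|^4$. It nevertheless extends to a distance $\bar v/\gamma$ and supplies the whole leading term of $\ell^2$. This is the bulk form of the mutual coherence identified in Ref. [9]. Radiative widths proportional to $\omega^2$ are familiar for impurity resonances in crystals [12], and $\eta$ is the analogue of the albedo of a resonant scatterer [13]. Equation (5) establishes that this ratio sets the heat diffusivity of a QVM in a disordered solid.

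We next remove all assumptions on the host except stability. Atomic positions, sample size and $\gamma>0$ are arbitrary. The host may scatter sound strongly and may contain other QVMs. By Eq. (2), the interval of $\mu$ for which bond $a$ is resonant has length $2\gamma\omega\|\psi_a\|^2$. If $a$ and $\mu$ are drawn uniformly, resonant spots therefore occur with weights $\|\psi_a\|^2$, and their mean diffusivity is

$$d_Q=\frac{\gamma\ell_Q^2}{6},\qquad \ell_Q^2=\frac{\sum_a\|\psi_a\|^2\ell_a^2}{\sum_a\|\psi_a\|^2}.\tag{6}$$

This ensemble describes stable samples when the intervals lie above the instability threshold, as they do in the limit of Eq. (5). A density of $\mu$ that varies by some factor over the intervals changes $d_Q$ by at most that factor.

Define $Y=|z|\,\|G\|_F^2/\|GB\|_F^2$ and $\lambda_*=c_*/|z|^{1/2}$, where $c_*^2=\sum_\alpha\|[X_\alpha,B]\|^2$ and $X$ acts on bonds through their midpoints. The speed $c_*$ is bounded independently of size, so $\lambda_*$ is of the order of an acoustic wavelength. Our second result is (Sec. S5)

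$$\big|\ell_Q-\sqrt Y\,\ell_0\big|\le\big(1+2\sqrt Y\big)\lambda_*\qquad\text{(stress-free)},\tag{7}$$

$$\ell_Q\ge\sqrt{Y/2}\;\ell_0-\big(\sqrt2+\sqrt Y\big)\lambda_*\qquad\text{(prestressed)}.\tag{8}$$

Whenever the wavelength terms are small compared with $\sqrt Y\ell_0$, these give $d_Q\simeq Yd_0$ and, to the same accuracy, $d_Q\ge Yd_0/2$. Equation (8) applies in particular to Lennard-Jones glasses of any size.

For a stress-free network, $Y$ depends only on the density of states:

$$Y=\frac{|z|}{\omega^2}\,\frac{\bar\Gamma}{\bar\Gamma+\gamma},\qquad \bar\Gamma=\frac{\pi Vg}{2\operatorname{Re}\operatorname{Tr}G}.\tag{9}$$

A Debye spectrum gives $\bar\Gamma\simeq\pi\omega^2/2\omega_D$ for $\gamma\ll\omega\ll\omega_D$. Now take an infinite stress-free network and let $\gamma\to0$, at any frequency where $g$ and $d_0$ stay bounded away from zero. Then $Y\to1$ and $\ell_0\to\infty$, so

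$$d_Q/d_0\to1.\tag{10}$$

In the harmonic limit, resonant soft spots are on average *exactly* as efficient as the delocalized modes of the same frequency, whether those modes propagate or diffuse.

The last question is the contribution of QVMs to the bulk conductivity. We add their modal contributions as independent carriers, with density of states $A_Q\omega^4$ and a frequency-independent mean $u^2$ of $\eta\bar v^2$. This step is a dilute approximation, whereas Eqs. (5) and (7)-(10) are proved. The host has $g\simeq A_D\omega^2$ and $d_0\simeq v_0^2/3\gamma$, where $v_0^2$ is the mean square group speed. Integrating Eq. (5) against the heat capacity gives

$$\kappa_Q=\frac{4\pi^4}{45}\,\frac{k_BA_Qu^2}{\theta}\Big(\frac{k_BT}{\hbar}\Big)^3,\qquad \frac{\kappa_Q}{\kappa_{\rm host}}=\frac{4\pi^2}{5}\,\frac{A_Qu^2}{A_Dv_0^2}\Big(\frac{k_BT}{\hbar}\Big)^2.\tag{11}$$

At fixed $\theta$, $\kappa_Q$ falls much more slowly than the $T^6$ law observed in Ref. [9], where the modes had no sound waves to radiate into. Their share nevertheless vanishes on cooling, because they become rare compared with phonons. Equation (11) gives the heat attributed to QVMs. It is not the net change of $\kappa$ on adding them, since they also scatter sound, and it leaves out two-level systems.

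In conclusion, the efficient heat conduction of QVMs persists in the thermodynamic limit of damped harmonic networks and obeys an exact law. A QVM has the diffusivity of the waves it emits, multiplied by its radiative yield $\Gamma/(\Gamma+\gamma)$. It matches the delocalized modes when radiation is faster than anharmonic damping, and conducts much less than they do in the opposite case. Since $\Gamma$ follows from static elastic response alone, Eqs. (4) and (5) predict the bulk diffusivity of a QVM from quantities accessible in small samples.

## Supplemental Material

### S1. Conductivity and diffusivity of the core

The Landauer formula for harmonic systems [14] gives the transmission $4\gamma^2\omega^2|G_{ij}|^2$ between the baths of atoms $i$ and $j$, summed over Cartesian components. Their thermal conductance is

$$k_{ij}=\frac2\pi\int_0^\infty C\,\gamma^2\omega^2|G_{ij}|^2\,d\omega .$$

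A uniform gradient gives $\kappa=(6V)^{-1}\sum_{ij}k_{ij}|x_i-x_j|^2$, which is Eq. (1).

In the normal-mode basis, $[X,G]_{nm}=-G_nM_{nm}G_m$, with $M=[X,D]$ and $G_n=(\omega_n^2-z)^{-1}$. For narrow, nearby lines,

$$\int_0^\infty\frac{\gamma^2\omega^2}{\pi}|G_n|^2|G_m|^2\,d\omega\simeq\frac1{4\omega_n\omega_m}\,\frac{\gamma}{(\omega_n-\omega_m)^2+\gamma^2}.$$

This is the QHGK pair weight [2] for half-widths $\gamma/2$.

Both squared Frobenius norms in Eq. (1) are additive over any orthonormal basis. In the softened glass, the coordinate $b=b_a$ therefore has the range $\|[X,G']b\|/\|G'b\|$. With $b'=(X-x_a)b$,

$$[X,G']b=(X-x_a)G'b-G'b',\qquad G'b=\frac{\mu\psi}{\mu-\Sigma}.$$

The first term gives exactly $\ell$. At resonance $|\mu-\Sigma|\le\sqrt2\gamma\omega\|\psi\|^2$, while $\|G\|\le1/\gamma\omega$. Equation (2) then gives

$$\frac{\|G'b'\|}{\|G'b\|}\le(1+\sqrt2)\,\frac{\|b'\|\,\|\psi\|}{\mu}.$$

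This length stays bounded in the limit of Eq. (5), whereas $\ell\sim1/\gamma$.

### S2. Sound waves in the disordered host

We use approximate Bloch waves built from homogenization correctors, an idea developed by Benoit and Gloria [15]. The effective dipole of a static source in a random medium was studied in Ref. [16]. Below, $\mathbb E$ is the disorder average, and $\lesssim$ and $\asymp$ hide constants independent of $\omega$.

Let $\mathcal H$ be the space of stationary random displacement fields, with $\|u\|^2=\mathbb E|u_0|^2$. Bond fields carry the analogous norm per site. Define

$$[\beta(q)u]_a=e^{-iq\cdot x_a}\,b_a\cdot(e^{iq\cdot x}u),\qquad D(q)=\beta(q)^\dagger s\,\beta(q).$$

Expand $\beta=\beta_0+\beta_1+\beta_2+O(|q|^3)$, with $\beta_n$ homogeneous of degree $n$ in $q$.

Bounded bonds and (A1) give $D\asymp BB^{\mathsf T}\asymp\Delta$. These inequalities pass to $\mathcal H$ by cutting a field off in a large box and dividing by its volume. They have two consequences. By ergodicity, the kernel of $D(0)$ consists of the constant vectors. Also, for $|q|\le K\omega$ with $K$ fixed, $\Lambda_q=(D(q)+\omega^2)^{1/2}$ satisfies $\Lambda_q^2\asymp\Lambda_0^2$ and $\|\beta(q)\Lambda_q^{-1}\|\lesssim1$.

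Assumption (A2) has the following precise meaning. For each $q$ and constant vector $p$, there is a mean-zero $\chi(q,p)\in\mathcal H$ such that

$$\beta_0^\dagger se_1=0,\qquad e_1=\beta_0\chi+\beta_1p .$$

In addition, with $L(q)p=\mathbb E[\beta_1^\dagger se_1]$, the field

$$f=\beta_0^\dagger s(\beta_1\chi+\beta_2p)+\beta_1^\dagger se_1-L(q)p$$

obeys $(f,D(0)^{-1}f)<\infty$.

The field $\chi$ is unique and bilinear in $(q,p)$, and $e_{1,a}=iq\cdot P_ap$. Since $p'\cdot Lp=(e_1',se_1)$, the matrix $L$ is real and symmetric. It is the acoustic tensor, with eigenvalues $E_\sigma=c_\sigma^2|q|^2$. Applying (A1) to $p+\chi$ as $q\to0$ gives $L\ge c|q|^2$.

Let $|q|\le K\omega$ and $Lp=Ep$ with $|p|=1$. Put

$$\chi'=-\Lambda_0^{-2}f,\qquad u=p+\chi+\chi',\qquad \rho=(D(q)-E)u .$$

We claim that, uniformly in $q$,

$$\|u-p\|=O(\omega),\qquad\|\beta u-e_1\|=O(\omega^2),\qquad\|\Lambda_q^{-1}\rho\|=o(\omega^2).\tag{S1}$$

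The field $f$ is quadratic in $q$ and has finitely many coefficient fields. The spectral measure $\nu$ of each one under $D(0)$ satisfies $\int d\nu/\lambda<\infty$. Dominated convergence gives

$$\int\frac{\omega^2\,d\nu}{(\lambda+\omega^2)^2}\to0,\qquad\int\lambda\Big(\frac1{\lambda+\omega^2}-\frac1\lambda\Big)^2d\nu\to0 .$$

Hence $\|\chi'\|=o(\omega)$ and $\beta_0\chi'=y+o(\omega^2)$, where $y$ is quadratic in $q$ and independent of $\omega$. It follows that

$$\beta u=e_1+e_2+e_3,\qquad e_2=\beta_0\chi'+\beta_1\chi+\beta_2p=O(\omega^2),\qquad e_3=o(\omega^2).$$

This proves the first two claims.

In $\rho=\beta^\dagger s(e_1+e_2+e_3)-Eu$, the first-order term $\beta_0^\dagger se_1$ vanishes. The second-order terms are

$$\beta_0^\dagger se_2+\beta_1^\dagger se_1-Ep=D(0)\chi'+f=-\omega^2\chi'=o(\omega^3).$$

Thus $\rho=f_3+\beta^\dagger se_3+o(\omega^3)$, where

$$f_3=\beta_1^\dagger s(y+\beta_1\chi+\beta_2p)+\beta_2^\dagger se_1-\chi(q,Lp)$$

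is cubic in $q$ and independent of $\omega$. Inverting the sample preserves its distribution and maps $f_3(q)$ to $f_3(-q)=-f_3(q)$. Therefore $\mathbb Ef_3=0$. The operator $\omega\Lambda_0^{-1}$ converges strongly to the projector on constants, so $\|\Lambda_0^{-1}f_3\|=o(\omega^2)$. The other terms of $\rho$ obey the same bound, because $\|\Lambda_q^{-1}\beta^\dagger\|\lesssim1$ and $\|\Lambda_q^{-1}\|\le1/\omega$. This proves (S1).

### S3. Proof of Eq. (5)

For stationary matrices, $\|\cdot\|_F$ now denotes the disorder-averaged Frobenius norm per site. Until Step 4, $o(1)$ for a vector means that its squared $\ell^2$ norm tends to zero in expectation. We first take $b=b_a$. In three dimensions,

$$\|D^{-1}B\|_F^2\lesssim\|D^{-1/2}\|_F^2\lesssim\int_{[-\pi,\pi]^3}\frac{d^3q}{|q|^2}<\infty,\tag{S2}$$

so $\mathbb E\|\varphi\|^2<\infty$.

*Step 1: small wave vectors.* Let $\hat\psi(q)=\sum_je^{iq\cdot(x_j-x_a)}\psi_j$ and $G(q)=(D(q)-z)^{-1}$. Since $G$ is symmetric, $p\cdot\hat\psi(q)=[\beta G(q)p]_a$. The definition of $\rho$ gives

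$$\beta G(q)p=\frac{\beta u-\beta G(q)\rho}{E-z}-\beta G(q)(u-p).$$

The spectral theorem gives $\|\Lambda_qG(q)\Lambda_q\|\lesssim\omega/\gamma$ and $\|\beta G(q)\|\lesssim1/\gamma$. With (S1) and $\gamma=\theta\omega^2$, we obtain, in mean square,

$$p\cdot\hat\psi(q)=\frac{iq\cdot Pp+o(\omega)}{E-z}+O(1/\omega).$$

Over $|q|\le K\omega$ we have $\int d^3q\,|E-z|^{-2}=O(1/\gamma)$. The two errors therefore contribute $o(1)$ and $O(\omega)$ to the squared norm.

Define the outgoing wave by

$$\hat\psi_c(q)=\zeta(q/\omega)\,(L(q)-z)^{-1}\,iP^{\mathsf T}q ,$$

where $\zeta$ is a fixed smooth cutoff of compact support, equal to 1 wherever some $E_\sigma\le2\omega^2$. Wave vectors with $\zeta\ne1$ and $|q|\le K\omega$ contribute only $O(\omega)$ to the squared norm. If $S_K$ projects on $|q|\le K\omega$, we have shown that $S_K\psi=\psi_c+o(1)$ for every large fixed $K$. Moreover, $\mathbb E\|\psi_c\|^2\lesssim1$.

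*Step 2: the whole mode.* Let $\Pi$ be the spectral projector of $D$ on $[0,2\omega^2]$. Outside this interval $|\lambda-z|^{-1}\le2/\lambda$, so (S2) and dominated convergence give $(1-\Pi)\psi=\varphi+o(1)$. Since $S_K\varphi=o(1)$, the vector $\xi=\Pi\psi$ satisfies $S_K\xi=\psi_c+o(1)$. By (A1),

$$\|(1-S_K)\xi\|^2\lesssim\frac{(\xi,D\xi)}{K^2\omega^2}\le\frac{2\|\xi\|^2}{K^2},$$

with a constant independent of $K$. For large $K$, this first shows that $\mathbb E\|\xi\|^2$ is bounded. Letting $\omega\to0$ and then $K\to\infty$ yields

$$\psi=\varphi+\psi_c+o(1).\tag{S3}$$

In particular, $\|GB\|_F\lesssim1$.

*Step 3: distant atoms.* We must exclude a small error far from the core that would dominate $\ell^2$. We use the conjugation of Combes and Thomas [17]. For one Cartesian component $X_\alpha$, write $A_t=e^{tX_\alpha}Ae^{-tX_\alpha}$, and let $\Lambda=(D+\omega^2)^{1/2}$. Then $D_t=B_ts(B_{-t})^{\mathsf T}$ and $\|B_t-B\|\lesssim|t|$. For $|t|\le\omega$ it follows that

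$$\|\Lambda^{-1}B_t\|\lesssim1,\qquad J=\Lambda^{-1}(D_t-D)\Lambda^{-1},\qquad\|J\|\lesssim|t|/\omega .$$

Since $\|\Lambda G\Lambda\|\lesssim\omega/\gamma$, there is a fixed $\epsilon>0$ such that $\|J\Lambda G\Lambda\|\le1/2$ for $|t|\le\epsilon\gamma$. Analytic continuation from imaginary $t$ then gives

$$(GB)_t=G\Lambda\,(1+J\Lambda G\Lambda)^{-1}\,\Lambda^{-1}B_t,\qquad\|(GB)_t\|_F\lesssim\|G\Lambda\|_F .$$

Treating $\lambda\ge\omega^2/4$ and $\lambda<\omega^2/4$ separately shows that

$$\frac{\lambda+\omega^2}{|\lambda-z|^2}\le\frac{5\lambda}{|\lambda-z|^2}+\frac3{\lambda+\omega^2}.$$

Because $D\le BB^{\mathsf T}$, we get $\|G\Lambda\|_F^2\le5\|GB\|_F^2+3\|D^{-1/2}\|_F^2\lesssim1$. Taking $t=\pm\epsilon\gamma$ in each direction gives $\mathbb E\|\gamma^2r^2\psi\|^2\lesssim1$. The same bound holds for $\psi_c$, because each $q$ derivative of $\hat\psi_c$ costs at most a factor $O(1/\gamma)$.

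Let $\tilde\varphi$ be $\varphi$ restricted to $r\le\gamma^{-1/2}$, and let $e=\psi-\tilde\varphi-\psi_c=o(1)$. The Cauchy-Schwarz inequality gives

$$\mathbb E\|\gamma re\|^2\le\big(\mathbb E\|e\|^2\;\mathbb E\|\gamma^2r^2e\|^2\big)^{1/2}\to0 .$$

Also $\|\gamma r\tilde\varphi\|\le\gamma^{1/2}\|\varphi\|$. Hence

$$\gamma r\psi=\gamma r\psi_c+o(1).\tag{S4}$$

*Step 4: evaluation.* We integrate radially, using

$$\int\frac{dE}{|E-z|^2}=\frac\pi{\gamma\omega},\qquad\int\frac{dE}{|E-z|^4}=\frac\pi{2\gamma^3\omega^3}.$$

The first integral gives

$$\|\psi_c\|^2\to\sum_\sigma\Big\langle\frac{\omega^2|\hat q\cdot Pp_\sigma|^2}{4\pi c_\sigma^5\,\gamma}\Big\rangle=\frac\Gamma\gamma\,\|\varphi\|^2 .$$

By Parseval's identity, $\|r\psi_c\|^2=(2\pi)^{-3}\int|\nabla_q\hat\psi_c|^2d^3q$. The leading term comes from differentiating the resolvent. For almost every direction, the eigenvalue multiplicities of $L$ are locally constant, and $\nabla L$ acts within an eigenspace as $\nabla E_\sigma$. On the shell, $|\nabla E_\sigma|=2\omega v_\sigma$. Terms coupling distinct eigenvalues are resonant in only one denominator and are negligible in each such direction. They are dominated uniformly in direction, since

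$$2|E-z|^{-2}|E'-z|^{-2}\le|E-z|^{-4}+|E'-z|^{-4}.$$

The second radial integral therefore gives

$$\gamma^2\|r\psi_c\|^2\to\frac{2\|\varphi\|^2}{\gamma}\sum_\sigma\langle\Gamma_\sigma v_\sigma^2\rangle .$$

The Fourier support of $\psi_c$ has volume $O(\omega^3)$. Thus $(\varphi,\psi_c)\to0$ and $\max_j|\psi_{c,j}|\lesssim\omega^{3/2}\|\psi_c\|\to0$. By (S3), in probability,

$$\|\psi\|^2\to(1+\Gamma/\gamma)\|\varphi\|^2,\qquad\sum_j|\psi_j|^4\to\sum_j|\varphi_j|^4 .$$

Together with (S4), these limits give Eq. (5).

Equations (S3) and (S4) are linear in $b$, and moving the origin within a fixed region changes only their error terms. They therefore hold uniformly on the unit sphere of the finite-dimensional span of the local bonds. Since $\|\varphi\|\ge\|b\|/\|D\|$, Eq. (5) is uniform there as well.

We record two further consequences. For a single bond, $\Sigma-b\cdot\varphi=z\,\varphi\cdot\psi=\omega^2\|\varphi\|^2(1+o(1))$, while $\operatorname{Im}\Sigma=O(\omega^3)$. The resonant interval thus lies above the stability threshold $\mu=b\cdot\varphi$. Second, Steps 1-4 also apply when $b$ is $\omega$ times a unit point force, with $\beta$, $e_1$ and $\varphi$ replaced by $\omega$, $\omega p$ and $0$. They then give the host values of $g$ and $d_0$ used in Eq. (11).

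### S4. Assumption (A2) for independent stiffnesses

We adapt the variance argument of Naddaf and Spencer [18]. Let $D=B_0(1+\delta)B_0^{\mathsf T}$, where $B_0$ describes a rigid translation-invariant network and the $\delta_a$ are independent and identically distributed with $|\delta_a|\le\delta_*$. Under a uniform strain, the bond elongations solve

$$\varepsilon=\varepsilon_0-H\delta\varepsilon,\qquad H=B_0^{\mathsf T}(B_0B_0^{\mathsf T})^{-1}B_0 ,$$

where $\varepsilon_0$ is affine. The $n$th derivatives of the symbol of $H$ are $O(|q|^{-n})$, so $H$ is a Calderón-Zygmund operator. Such operators are bounded on $\ell^2(\mathbb Z^3;L^4)$ and, by transference, on stationary fields in $L^4$ [19]. Here $L^4$ refers to the disorder. For small $\delta_*$, the Neumann series for $(1+H\delta)^{-1}$ and its transpose converge in both spaces. In particular, $\mathbb E|\varepsilon_a|^4<\infty$.

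Let $Z=\sum_ah_aw_a\varepsilon_a$, with $h$ deterministic and finitely supported, and $w=1$ or $w=1+\delta$. Resample one $\delta_a$ and mark the new quantities by a prime. Then $\varepsilon-\varepsilon'=-(1+H\delta)^{-1}H(\delta-\delta')\varepsilon'$, so

$$|Z-Z'|\lesssim(|h_a|+|\tilde h_a|)\,|\varepsilon_a'|,\qquad\tilde h=H(1+\delta H)^{-1}wh .$$

The Efron-Stein inequality, $\operatorname{Var}Z\le\frac12\sum_a\mathbb E|Z-Z'|^2$, and Hölder's inequality give $\operatorname{Var}Z\lesssim\sum_a|h_a|^2$. The fluctuations of elongations and tensions thus have bounded power spectra.

Since $|q|^{-2}$ is integrable in three dimensions, the bound on elongations shows that $\chi$ has finite variance. The field $\beta_1^\dagger se_1-Lp$ is a fixed linear combination of tension fluctuations. It therefore has finite $\Delta^{-1}$ norm and, by (A1), finite $D(0)^{-1}$ norm. The rest of $f$ is $\beta_0^\dagger$ applied to a square-integrable field, which has the same property. This proves (A2).

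### S5. Proof of Eqs. (7)-(10)

The argument holds for finite samples and, with traces per unit volume, for infinite stationary ones. In a periodic box, commutators with $B$ and $D$ use the minimum-image convention, and the others are defined by the Leibniz rule. We treat one component of $X$. Minkowski's inequality then combines the three.

Put $U=[X,B]$, $F=[X,G]$ and $k=|z|^{1/2}$. The bound $\|U\|^2\le\frac12\max_i\sum_{a\ni i}|n_a|^2|x_i-x_j|^2$ shows that $c_*$ is bounded independently of size. By Eq. (6), $\ell_Q=\|[X,GB]\|_F/\|GB\|_F$. Since $[X,GB]=FB+GU$,

$$\big|\,\|[X,GB]\|_F-\|FB\|_F\big|\le\|U\|\,\|G\|_F .\tag{S5}$$

From $[X,D]=UsB^{\mathsf T}-BsU^{\mathsf T}$ we also have

$$F=A^{\mathsf T}-A,\qquad A=GUsB^{\mathsf T}G .$$

For $y\ge0$, we have $|y-k|\le|y-\sqrt z|$ and $|y+\sqrt z|\ge\max(y,k)$. The operator $R=(D^{1/2}-k)G$ therefore satisfies

$$\|R\|\le1/k,\qquad\|D^{1/2}R\|\le1 .$$

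These bounds stay finite as $\gamma\to0$.

In a stress-free network, $BB^{\mathsf T}=D$. Hence $\|FB\|_F=\|FD^{1/2}\|_F$ and $\|B^{\mathsf T}R\|\le1$. Since $F(D^{1/2}-k)=GBU^{\mathsf T}R-GUB^{\mathsf T}R$,

$$\big|\,\|FB\|_F-k\|F\|_F\big|\le\|U\|\big(\|GB\|_F/k+\|G\|_F\big).$$

Adding (S5) and dividing by $\|GB\|_F$ gives Eq. (7).

With prestress, $BB^{\mathsf T}\ge D$. In the normal-mode basis $|F_{nm}|=|F_{mn}|$. With $\Omega_{nm}=\max(\omega_n,\omega_m)$, this gives

$$\|FB\|_F^2\ge\tfrac12\sum_{nm}|F_{nm}|^2(\omega_n^2+\omega_m^2)\ge\tfrac12\sum_{nm}|F_{nm}|^2\Omega_{nm}^2 .$$

Writing $(\cdot)_+$ for the positive part, we also have

$$k|F_{nm}|\le\Omega_{nm}|F_{nm}|+(k-\omega_n)_+|A_{nm}|+(k-\omega_m)_+|A_{mn}| .$$

Taking Frobenius norms,

$$k\|F\|_F\le\sqrt2\,\|FB\|_F+2\|RUsB^{\mathsf T}G\|_F\le\sqrt2\,\|FB\|_F+\frac{2\|U\|}{k}\|GB\|_F .$$

Together with (S5), this is Eq. (8).

Finally, $(\lambda-\omega^2)/|\lambda-z|^2=\operatorname{Re}(\lambda-z)^{-1}$. In a stress-free network, therefore,

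$$\|GB\|_F^2=\omega^2\|G\|_F^2+\operatorname{Re}\operatorname{Tr}G=\frac{\pi Vg}{2\gamma}+\operatorname{Re}\operatorname{Tr}G ,$$

which gives Eq. (9). The function $\gamma\omega\operatorname{Re}(\lambda-z)^{-1}$ is bounded by $1/2$ in modulus and tends to zero for every $\lambda$ as $\gamma\to0$. Hence $\gamma\operatorname{Re}\operatorname{Tr}G/V\to0$, and $Y\to1$ if $g$ stays bounded away from zero. If $d_0$ does too, then $\ell_0=(6d_0/\gamma)^{1/2}\to\infty$, and Eq. (7) gives Eq. (10).
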